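\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\Mmb}{\overline{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title[Irreducible constituents of the tautological ring]{On the irreducible representations in the tautological cohomology of moduli spaces of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

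\begin{document}
\begin{abstract}
We determine which irreducible representations of the symmetric group $\Sg_n$ occur in each degree of the cohomology of $\Mmb_{0,n}$, and in each degree of the tautological ring of $\Mmb_{g,n}$ for every genus $g$. Apart from an explicit list in genus zero and a single representation in genus two, the length bound of Faber and Pandharipande is the only obstruction. In genus zero we also give a formula without cancellation for the multiplicities of the constituents of maximal length. Our main tool is a comparison with fiber powers of the universal curve.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $\Mmb_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$ marked points. Relabelling the points makes the tautological Chow group $R^i(\Mmb_{g,n})$, and its image $RH^{2i}(\Mmb_{g,n})$ in rational cohomology, into representations of the symmetric group $\Sg_n$. In genus zero both coincide with $H^{2i}(\Mmb_{0,n})$ by a theorem of Keel~\cite{Keel}. In this paper we find the irreducible constituents of these representations for all $g$, $n$ and $i$.

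Write $V_\lambda$ for the irreducible representation indexed by a partition $\lambda$ of $n$, and $l(\lambda)$ for the number of parts of $\lambda$, called its length. Faber and Pandharipande~\cite{FP} proved that $V_\lambda$ can occur in $R^i(\Mmb_{g,n})$ only if
\begin{equation}\label{eq:FP}
l(\lambda)\leq \min\Bigl(i+1,\; 3g-2+n-i,\; \Bigl\lfloor \frac{2g-1+n}{2}\Bigr\rfloor\Bigr).
\end{equation}
They discussed the sharpness of this bound on the basis of computations in low genus, and noted that it is not attained for $R^2(\Mmb_{2,3})$. Bergstr\"om and Minabe \cite[Theorem~5.1]{BM} proved that it is always attained in genus zero. More precisely, they considered one extremal constituent of $H^{2i}(\Mmb_{0,n})$, found the first two columns of its diagram, and found the whole diagram in the middle degrees. The character of $H^*(\Mmb_{0,n})$ can be computed for any given $n$ by the formulas of Getzler~\cite{Getzler}, of Bergstr\"om--Minabe, or of Choi--Kiem--Lee \cite{CKL1,CKL2}. To our knowledge, however, the list of constituents has not been determined for general $n$ and $i$, even in genus zero.

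Our first result is this list in genus zero, see Theorem~\ref{thm:zero}. A partition satisfying \eqref{eq:FP} occurs in $H^{2i}(\Mmb_{0,n})$, with exactly the following exceptions. The partitions
\[
(3,2^{b+1}),\quad (3,3,2^b),\quad (3,3,2^b,1)\quad (b\geq 0),\qquad (5,1,1),\qquad (6,1,1,1)
\]
never occur. For odd $k$, the rectangles $(k,k)$ and $(k,k,k)$ are missing from the lowest and the highest degree allowed by \eqref{eq:FP}. We also express the multiplicity of every constituent of maximal length as a sum over stable trees, see Corollary~\ref{cor:top}.

Our second result is the list in all positive genera, see Theorem~\ref{thm:positive}. Here \emph{every} partition satisfying \eqref{eq:FP} occurs in both $R^i(\Mmb_{g,n})$ and $RH^{2i}(\Mmb_{g,n})$, except for $\lambda=(1,1,1)$ when $g=2$ and $i\in\{2,4\}$. In particular, this settles the question of sharpness in every genus. We do not compute multiplicities in positive genus.

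The idea is as follows. Since $RH^{2m-2}(\Mmb_{g,n})$ has no constituents of length greater than $m$, those of length $m$ can be read off from the classes which are alternating in $m$ of the marked points. For such classes one may replace $\Mmb_{g,n}$ by the $m$-th fiber power of the universal curve over $\Mmb_{g,n-m}$. A comparison of this kind was used in genus one by Consani and Faber~\cite{CF}. In genus zero it leads to a formula for the whole alternating part, Theorem~\ref{thm:tree}, whose case $m=1$ is equivalent to \cite[Theorem~4.8]{CKL1}. In positive genus it allows us to test explicit tautological classes in the exterior algebra on the components of a single nodal curve. The hard Lefschetz theorem then carries a constituent to all the other allowed degrees.

Section~\ref{sec:prelim} contains the comparison and the known results that we need. The formula for the alternating part is proved in Section~\ref{sec:tree}, followed by examples. Sections~\ref{sec:zero} and~\ref{sec:positive} treat genus zero and positive genus. Appendix~\ref{sec:sym} collects facts on symmetric groups, and Appendix~\ref{sec:shapes} contains the combinatorics of trees used in Section~\ref{sec:zero}.

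%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
We work over $\mathbb{C}$, regard $\Mmb_{g,n}$ as a stack, and use rational coefficients. The length $l(H)$ of a representation $H$ is the largest length of a constituent of $H$.

\subsection{Tautological classes}
The tautological rings are closed under pullback by forgetful maps. They are spanned by the pushforwards from boundary strata of monomials in the $\psi$ and $\kappa$ classes, see~\cite{GP}. As $RH^{2i}$ is a quotient of $R^i$, it is enough to prove occurrence in the former and non-occurrence in the latter.

\begin{theorem}[{\cite[Section 4]{FP}}]\label{thm:FP}
If $V_\lambda$ occurs in $R^i(\Mmb_{g,n})$, then \eqref{eq:FP} holds.
\end{theorem}

\begin{lemma}\label{lem:lefschetz}
If $V_\lambda$ occurs in $RH^{2k}(\Mmb_{g,n})$, then it occurs in $RH^{2i}(\Mmb_{g,n})$ for all $k\leq i\leq 3g-3+n-k$.
\end{lemma}
\begin{proof}
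The class $\kappa_1$ is tautological, $\Sg_n$-invariant and ample \cite[Chapter XIV]{ACG}. The hard Lefschetz theorem holds for the coarse moduli space, which is projective with quotient singularities. Hence multiplication by $\kappa_1^{i-k}$ is injective on $H^{2k}$.
\end{proof}

\subsection{Alternating parts}
If $\Sg_m$ acts on a vector space $H$, let $\Alt_m H$ be the subspace on which it acts by the sign. For a representation $H$ of $\Sg_{N+m}$ we let $\Sg_m$ permute the last $m$ letters, so that $\Alt_mH$ is a representation of $\Sg_N$.

Let $\Cc\to B$ be a family of stable $N$-pointed curves of genus $g$ over a projective variety, and let $\Cc^m$ be its $m$-th fiber power. Put
\[
F_m:=B\times_{\Mmb_{g,N}}\Mmb_{g,N+m}.
\]
Taking the images of the last $m$ points under stabilization gives a proper $\Sg_m$-equivariant morphism $\rho:F_m\to\Cc^m$.

\begin{lemma}\label{lem:compare}
The map $\rho^*:\Alt_mH^*(\Cc^m)\to\Alt_mH^*(F_m)$ is an isomorphism.
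\end{lemma}
\begin{proof}
Both spaces are proper over $\Cc^m/\Sg_m$. By proper base change and the Leray spectral sequence, it is enough to compare their fibers over this quotient. So let $C$ be a fiber of $\Cc\to B$, let $y\in C^m$, and let $G\subset\Sg_m$ be the stabilizer of $y$. We must show that $H^*(\{y\})\to H^*(\rho^{-1}(y))$ is an isomorphism on the parts where $G$ acts by the sign.

Both $G$ and $\rho^{-1}(y)$ are products over the distinct coordinates of $y$. A point of $C$ which appears $r$ times contributes $\Sg_r$ to $G$. To $\rho^{-1}(y)$ it contributes $\Mmb_{0,r+2}$ if it is a node or a marked point, and $\Mmb_{0,r+1}$ otherwise, where $\Mmb_{0,2}$ stands for a point. If every $r$ equals $1$, then $\rho^{-1}(y)$ is a point. If some $r\geq2$, then the cohomology of the corresponding factor has length at most $(r+1)/2<r$ by Theorem~\ref{thm:FP}. It therefore does not contain the sign representation of $\Sg_r$, by Lemma~\ref{lem:pieri}, and both parts vanish.
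\end{proof}

\subsection{Divisors on the universal curve}\label{sec:div}
A separating node divides a curve into two \emph{sides}. A side has \emph{type} $(h,S)$ if its genus is $h$ and its set of markings is $S$. Let $\delta_{h,S}$ be the class of the divisor of curves with a side of this type.

We regard a stable $P$-pointed curve $C$ as a fiber of $\Mmb_{g,P\cup\{x\}}\to\Mmb_{g,P}$. The group $H^2(C)$ has a basis of classes $[u]$, where $u$ is an irreducible component and $[u]$ is the class of a smooth point on $u$. We will use the following standard facts.
\begin{itemize}
\item[(D1)] The class $\psi:=\psi_x$ restricts to the log canonical class of $C$. Its coefficients are all positive, and that of an unmarked elliptic tail is $1$.
\item[(D2)] For $a\in P$, the class $\delta_{0,\{a,x\}}$ restricts to $[u]$, where $u$ carries the marking $a$.
\item[(D3)] If $\delta_{h,S}$ is a boundary divisor of $\Mmb_{g,P}$, then $\delta_{h,S\cup\{x\}}$ restricts to $\sum([w]-[u])$. The sum is over the sides of $C$ of type $(h,S)$, and $u$, $w$ are the components through the corresponding node, with $u$ on the given side.
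\end{itemize}
To see (D3), pass to a versal deformation of $C$. Each side sweeps out a Cartier divisor over the hypersurface where its node persists, and $\delta_{h,S\cup\{x\}}$ is the sum of those of type $(h,S)$. Such a divisor meets the opposite side of $C$ transversally at the node, and its sum with the divisor of the opposite side is principal.

%%%%%%%%%%%%%%%%%%%%%%
\section{The tree formula}\label{sec:tree}
\subsection{Stable trees}
Let $N\geq3$. A \emph{stable tree} with $N$ legs is the dual graph $T$ of a stable $N$-pointed rational curve. Let $\Mmb_T\subset\Mmb_{0,N}$ be the corresponding closed stratum, and let $\det T$ be the top exterior power of the vector space spanned by the vertices of $T$. A permutation $\sigma\in\Sg_N$ induces isomorphisms $\Mmb_T\to\Mmb_{\sigma T}$ and $\det T\to\det\sigma T$.

\begin{definition}
We define representations of $\Sg_N$ by
\[
K^j_{N,v}:=\bigoplus_T H^{2j}(\Mmb_T)\otimes\det T,\qquad U_{N,v}:=K^0_{N,v}=\bigoplus_T\det T,
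\]
where $T$ runs over the stable trees with $N$ legs and $v$ vertices. They vanish unless $1\leq v\leq N-2$.
\end{definition}

\subsection{The formula}
\begin{theorem}\label{thm:tree}
For $N\geq 3$, $m\geq1$ and every $i$, there is an isomorphism of representations of $\Sg_N$
\[
\Alt_mH^{2i}(\Mmb_{0,N+m})\cong K^{i-m+1}_{N,m-1}\oplus K^{i-m+1}_{N,m}\oplus K^{i-m}_{N,m}\oplus K^{i-m}_{N,m+1}.
\]
\end{theorem}
\begin{proof}
Let $\pi:\Cc\to B=\Mmb_{0,N}$ be the universal curve. By Lemma~\ref{lem:compare} we may replace $\Mmb_{0,N+m}$ by $\Cc^m$. We have $\pi_*\Q=\Q$ and $R^1\pi_*\Q=0$. Put $\Fc:=R^2\pi_*\Q$. By the K\"unneth formula, the alternating part of the Leray spectral sequence of $\Cc^m\to B$ has only the terms
\begin{equation}\label{eq:leray}
E_2^{p,2m-2}=H^p(B,\Lambda^{m-1}\Fc),\qquad E_2^{p,2m}=H^p(B,\Lambda^m\Fc).
\end{equation}

Let $\Gc$ be the kernel of the total degree $\Fc\to\Q$. The invariant class $\psi$ has total degree $N-2\neq0$. Hence $\Fc\cong\Q\oplus\Gc$ equivariantly, and $\Lambda^j\Fc\cong\Lambda^{j-1}\Gc\oplus\Lambda^j\Gc$.

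Let $D$ be the boundary divisor of $B$ given by a subset $S$ and its complement. By (D3), the class $\delta_{0,S\cup\{x\}}$ defines a section of $\Gc$ whose support is exactly $D$. This section only changes sign when $S$ is replaced by its complement. It generates a subsheaf $\Gc_D$ isomorphic to the constant sheaf of rank one on $D$. The vectors $[w]-[u]$ attached to the edges of a tree form a basis of the vectors of total degree zero. Looking at stalks, we conclude that $\Gc=\bigoplus_D\Gc_D$.

It follows that $\Lambda^j\Gc$ is the direct sum of the sheaves $\Gc_{D_1}\wedge\dots\wedge\Gc_{D_j}$ over all sets of $j$ distinct boundary divisors. Such a summand is constant of rank one on $D_1\cap\dots\cap D_j$. The non-empty intersections are the strata $\Mmb_T$ where $T$ has $j+1$ vertices, each appearing once. At a general point of $\Mmb_T$ the stalk of the summand is the top exterior power of the stalk of $\Gc$, which is canonically $\det T$. Thus
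\[
H^{2p}(B,\Lambda^j\Gc)\cong K^p_{N,j+1}
\]
as representations of $\Sg_N$, and the odd cohomology vanishes by~\cite{Keel}. The spectral sequence therefore degenerates, and \eqref{eq:leray} gives the formula.
\end{proof}

\begin{corollary}\label{cor:top}
Let $\lambda$ be a partition of $n$ of length $m$, with $N:=n-m\geq3$, and let $\mu$ be obtained from $\lambda$ by deleting the first column. The multiplicity of $V_\lambda$ in $H^{2m-2}(\Mmb_{0,n})$ equals the multiplicity of $V_\mu$ in $U_{N,m-1}\oplus U_{N,m}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:FP} we have $l(H^{2m-2}(\Mmb_{0,n}))\leq m$. Now apply Lemma~\ref{lem:pieri} and Theorem~\ref{thm:tree} with $i=m-1$.
\end{proof}

\begin{remark}
The right hand side of Theorem~\ref{thm:tree} involves only moduli spaces with at most $N$ marked points. By Lemma~\ref{lem:pieri} and descending induction on the length, the theorem thus determines the whole character of $H^*(\Mmb_{0,n})$ recursively.
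\end{remark}

\subsection{Examples}
We use the notation of Appendix~\ref{sec:sym}. For $N=5$ there is one orbit of trees for each number of vertices, and
\[
\ch U_{5,1}=s_{(5)},\quad \ch U_{5,2}=s_{(5)}+s_{(4,1)}+s_{(3,2)},\quad \ch U_{5,3}=s_{(4,1)}+s_{(3,2)}+s_{(3,1,1)}.
\]
Corollary~\ref{cor:top} with $m=2,3,4$ gives the parts of maximal length
\begin{align*}
2s_{(6,1)}+s_{(5,2)}+s_{(4,3)} &\quad\text{in } H^2(\Mmb_{0,7}),\\
s_{(6,1,1)}+2s_{(5,2,1)}+2s_{(4,3,1)}+s_{(4,2,2)} &\quad\text{in } H^4(\Mmb_{0,8}),\\
s_{(5,2,1,1)}+s_{(4,3,1,1)}+s_{(4,2,2,1)} &\quad\text{in } H^6(\Mmb_{0,9}).
\end{align*}
The first two lines agree with the computations in \cite[Section 4.3]{BM}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Constituents in genus zero}\label{sec:zero}
For $g=0$ the third bound in \eqref{eq:FP} follows from the other two.

\begin{theorem}\label{thm:zero}
Let $\lambda$ be a partition of $n\geq3$ and let $0\leq i\leq n-3$. Then $V_\lambda$ occurs in $H^{2i}(\Mmb_{0,n})$ if and only if $l(\lambda)\leq\min(i+1,n-i-2)$ and none of the following holds.
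\begin{itemize}
\item[(a)] $\lambda$ is $(3,2^{b+1})$, $(3,3,2^b)$ or $(3,3,2^b,1)$ for some $b\geq0$.
\item[(b)] $\lambda$ is $(5,1,1)$ or $(6,1,1,1)$.
\item[(c)] $\lambda$ is $(k,k)$ or $(k,k,k)$ with $k$ odd, and $l(\lambda)=\min(i+1,n-i-2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $m:=l(\lambda)$ and $N:=n-m$, and write $\lambda=\mu+(1^m)$. By Theorem~\ref{thm:FP} we may assume that
\begin{equation}\label{eq:range}
m-1\leq i\leq N-2,
\end{equation}
and in particular that $N\geq m+1$. The two ends of this range are Poincar\'e dual degrees. If $V_\lambda$ occurs for $i=m-1$, then it occurs in the whole range by Lemma~\ref{lem:lefschetz}. This settles the case $m=1$.

Let $m\geq2$. By Corollary~\ref{cor:top} and Proposition~\ref{prop:trees}, $V_\lambda$ is missing for $i=m-1$, and hence for $i=N-2$, exactly when $(m,\mu)$ falls under one of the cases (a), (b), (c) of that proposition. In case (a), the conditions $l(\mu)\leq m$ and $N\geq m+1$ leave the partitions $(2,1^{m-1})$, $(2,2,1^{m-2})$ and $(2,2,1^{m-3})$. After adding a column of length $m$, the three cases therefore give precisely the partitions listed in the theorem.

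In cases (a) and (b) we have $N\leq m+2$. The range \eqref{eq:range} then consists of its ends, so $V_\lambda$ never occurs. The remaining partitions are $(k,k)$ with odd $k\geq5$ and $(k,k,k)$ with odd $k\geq3$. They occur for $i=m$ by Lemma~\ref{lem:rect} below, and hence for $m\leq i\leq N-3$ by Lemma~\ref{lem:lefschetz}.
\end{proof}

\begin{lemma}\label{lem:rect}
Let $k$ be odd. If $k\geq5$, then $V_{(k,k)}$ occurs in $H^4(\Mmb_{0,2k})$. If $k\geq3$, then $V_{(k,k,k)}$ occurs in $H^6(\Mmb_{0,3k})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exchange} it is enough to find subrepresentations with characters $e_2\circ h_k$ and $e_3\circ h_k$. For a set $A$ of $k$ markings, let $D_A$ denote the corresponding boundary divisor and its class. Two such divisors $D_A$ and $D_{A'}$ can meet only if $A$ and $A'$ are equal or disjoint.

Divide $2k$ markings into blocks $A_1,A_2$ of size $k$. Let $\psi'$ and $\psi''$ be the cotangent classes at the node on the two factors of $D_{A_1}\cong\Mmb_{0,k+1}\times\Mmb_{0,k+1}$. The pushforward of $\psi'-\psi''$ to $\Mmb_{0,2k}$ changes sign when the blocks are exchanged. Its restriction to $D_{A_1}$ is $(\psi'')^2-(\psi')^2\neq0$, and its restriction to the divisor of any other unordered division is zero. So these classes, one for each unordered division, are linearly independent. Their span has character $e_2\circ h_k$.

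Next divide $3k$ markings into blocks $A_1,A_2,A_3$ of size $k$, write $D_p:=D_{A_p}$, and put
\[
z:=(D_1-D_2)(D_1-D_3)(D_2-D_3).
\]
This class is alternating in the blocks, and it is a combination of monomials $D_p^2D_q$ with $p\neq q$. If $D_{A'}$ meets $D_p\cap D_q$, then $A'$ is one of the three blocks. Hence $z$ restricts to zero on $D_{A'_1}\cap D_{A'_2}$ for any other unordered division $\{A'_1,A'_2,A'_3\}$. As before, it remains to see that $z$ is nonzero on
\[
D_1\cap D_2\cong\Mmb_{0,k+1}\times\Mmb_{0,A_3\cup\{a,b\}}\times\Mmb_{0,k+1}.
\]
Here $D_1$ and $D_2$ restrict to $-\psi'-\psi_a$ and $-\psi''-\psi_b$, while $D_3$ restricts to a class from the middle factor. The K\"unneth component of $z$ in $H^2\otimes H^2\otimes H^2$ thus comes from $D_1^2D_2-D_1D_2^2$, and equals $2\,\psi'\otimes(\psi_b-\psi_a)\otimes\psi''$. The classes $\psi'$ and $\psi''$ are nonzero since $k+1\geq4$. Since $k+2\geq5$, the middle factor has a one-dimensional stratum whose four-valent vertex carries $a$ but not $b$. On it $\psi_a$ has degree $1$ and $\psi_b$ has degree $0$, so $\psi_a\neq\psi_b$.
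\end{proof}

The extremal constituent $w_{n,i}$ studied in \cite{BM} is the constituent of $H^{2i}(\Mmb_{0,n})$ whose conjugate partition is lexicographically largest. Put $m:=\min(i+1,n-i-2)$. The partition $w_{n,i}$ is found in \cite{BM} when $n\leq2m+2$. We obtain it in all the other cases.

\begin{corollary}
Suppose that $n\geq2m+3$. If $m\in\{2,3\}$ and $n=km$ with $k$ odd, then $w_{n,i}=(k+1,k^{m-2},k-1)$. Otherwise $w_{n,i}$ is the partition of $n$ into $m$ parts which differ by at most one.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:zero} the given partition occurs, and every constituent dominates it, see Appendix~\ref{sec:sym}. Conjugation reverses dominance.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Constituents in positive genus}\label{sec:positive}
Throughout this section $g\geq1$. In the first two subsections we fix $N\geq0$ with $2g-2+N>0$.

\subsection{Exterior products}
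Let $\alpha\in\Alt_jH^*(\Mmb_{g,N+j})$ and $\alpha'\in\Alt_{j'}H^*(\Mmb_{g,N+j'})$. Pull them back to $\Mmb_{g,N+j+j'}$ by the forgetful maps which keep the first $j$, respectively the last $j'$, of the additional points. Multiply the pullbacks and apply the projector onto $\Alt_{j+j'}$. We call the result $\alpha\wedge\alpha'$. This product is associative and $\Sg_N$-equivariant, and it preserves tautological classes.

Let $C$ be a stable $N$-pointed curve of genus $g$. Lemma~\ref{lem:compare}, with $B$ a point, gives restriction maps
\[
r_C:\Alt_jH^*(\Mmb_{g,N+j})\longrightarrow\Alt_jH^*(F_j)\cong\Alt_jH^*(C^j).
\]
The morphisms $\rho$ commute with forgetting points. Hence $r_C(\alpha\wedge\alpha')=r_C(\alpha)\wedge r_C(\alpha')$, where the product on $\bigoplus_j\Alt_jH^*(C^j)$ is defined in the same way. This algebra contains the exterior algebra of $H^0(C)\oplus H^2(C)$, and $\Alt_jH^{2j}(C^j)=\Lambda^jH^2(C)$.

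We single out three $\Sg_N$-invariant tautological classes. Two of them live on $\Mmb_{g,N+1}$, namely the unit $\one\in H^0(\Mmb_{g,N+1})$ and the class $\psi$. For $g\geq2$ the third is
\[
\theta:=\delta_{1,\{x,y\}}\cdot(p_y^*\psi-p_x^*\psi)\in\Alt_2RH^4(\Mmb_{g,N+2}),
\]
where $x,y$ are the additional points and $p_x,p_y:\Mmb_{g,N+2}\to\Mmb_{g,N+1}$ keep $x$ and $y$ respectively.

\subsection{Test curves}
\begin{definition}
A \emph{necklace} is a stable $N$-pointed curve $C$ of genus $g$ consisting of
\begin{itemize}
\item[(i)] a cycle of rational components $X_1,\dots,X_{g-1},Y_1,\dots,Y_t$, where $t\geq 0$ and a cycle of length one means a nodal rational curve,
\item[(ii)] an unmarked elliptic tail $E_j$ attached to each $X_j$,
\item[(iii)] possibly some trees of rational curves attached to $Y_1,\dots,Y_t$.
\end{itemize}
We write $H^2(C)=H'\oplus H''$, where $H''$ is spanned by the classes $[X_j]$, $[E_j]$ and $H'$ is spanned by the classes of the other components. We say that $C$ \emph{detects} a class $\xi\in\Alt_kH^{2k}(\Mmb_{g,N+k})$ if the component of $r_C(\xi)$ in $\Lambda^kH'$ is nonzero.
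\end{definition}

\begin{lemma}\label{lem:theta}
Suppose that $g\geq2$ and $(g,N)\neq(2,0)$. For every necklace $C$ we have
\[
r_C(\theta)=2\sum_{j=1}^{g-1}[X_j]\wedge[E_j].
\]
In particular, $r_C(\theta^{\wedge r})$ is a nonzero element of $\Lambda^{2r}H''$ for $0\leq r\leq g-1$.
\end{lemma}
\begin{proof}
Since $r_C(\theta)$ is an alternating tensor, it suffices to compute the coefficient of $[u]\otimes[w]$ for components $u\neq w$. Let $Z\subset F_2$ be the closure of the locus where $x$ and $y$ are unmarked smooth points of $C$ lying on $u$ and $w$. Then $Z$ maps birationally onto $u\times w$, so the coefficient is $\int_Z\theta$.

The fiber of $p_y:Z\to w$ over a general point $y$ is the component $u$ of the $(N+1)$-pointed curve $(C,y)$. Therefore $\int_Z\delta_{1,\{x,y\}}\cdot p_y^*\psi$ is the degree of $\psi$ on $w$ times the degree of $\delta_{1,\{x,y\}}$ on this component.

To apply (D3) we look for sides of $(C,y)$ of type $(1,\{y\})$. The nodes on the rational trees have sides of genus $0$ and $g$. The side opposite to $E_j$ has genus $g-1$ and carries all $N$ markings, so it is not of this type because $(g,N)\neq(2,0)$. The only possibility is $E_j$ itself, when $w=E_j$. By (D1) and (D3), the integral is $1$ if $(u,w)=(X_j,E_j)$ for some $j$, and $0$ otherwise. The term with $p_x^*\psi$ is symmetric, and we obtain $r_C(\theta)=\sum_j([X_j]\otimes[E_j]-[E_j]\otimes[X_j])$.
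\end{proof}

\begin{lemma}\label{lem:detect}
Let $N\geq1$ and $0\leq k\leq N$, and let $\mu$ be a partition of $N$ with $l(\mu)\leq k+1$. Then $\Alt_kRH^{2k}(\Mmb_{g,N+k})$ has a subrepresentation $W\cong V_\mu$ such that every nonzero element of $W$ is detected by some necklace.
\end{lemma}
\begin{proof}
For $k=0$ we take the constants. Let $k\geq1$. For a non-empty set $S\subset\{1,\dots,N\}$ put $d_S:=\delta_{0,S\cup\{x\}}\in RH^2(\Mmb_{g,N+1})$.

Suppose that $\mu=(1^N)$, so that $k$ is $N$ or $N-1$. Accordingly, let $W$ be spanned by
\[
d_{\{1\}}\wedge\dots\wedge d_{\{N\}}\qquad\text{or}\qquad (d_{\{1\}}-d_{\{N\}})\wedge\dots\wedge(d_{\{N-1\}}-d_{\{N\}}).
\]
The group $\Sg_N$ acts on these classes by the sign. By (D2) they are detected by a necklace with $t=N$ in which $Y_a$ carries the marking $a$.

Suppose now that $\mu\neq(1^N)$, and put $j:=\min(k,N-1)$, so that $j\geq1$ and $l(\mu)\leq j+1$. Let $\nu:=\mu$ if $l(\mu)=j+1$, and otherwise let $\nu$ be the balanced partition $\beta(N,j)$ of Appendix~\ref{sec:sym}. In both cases $\mu\trianglerighteq\nu$, $\nu_1\geq2$ and $\nu_j\geq1$. Consider the flags
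\[
\mathbf S=(\emptyset=S_0\subset S_1\subset\dots\subset S_j\subset S_{j+1}=\{1,\dots,N\}),\qquad |S_p\setminus S_{p-1}|=\nu_p,
\]
where the last inclusion may be an equality. Put
\[
\xi_{\mathbf S}:=\begin{cases} d_{S_1}\wedge\dots\wedge d_{S_j}&\text{if } k<N,\\
d_{S_1}\wedge\dots\wedge d_{S_j}\wedge\psi&\text{if } k=N.\end{cases}
\]
Let $C_{\mathbf S}$ be a necklace with $t=1$ and with a chain of rational curves $L_j,\dots,L_1$ attached, in this order, to $L_{j+1}:=Y_1$, where $L_p$ carries the markings $S_p\setminus S_{p-1}$. It is stable by the conditions on $\nu$.

The sides of genus zero of $C_{\mathbf S}$ have the markings $S_1,\dots,S_j$. If $\mathbf S'$ is any flag of the same type and $1\leq p\leq j$, then by (D3) the class $d_{S'_p}$ restricts to $[L_{p+1}]-[L_p]$ if $S'_p=S_p$, and to zero otherwise. These $j$ differences are independent. The component of $\psi$ in $H'$ is not in their span, because its coefficients have positive sum. Thus $C_{\mathbf S}$ detects $\xi_{\mathbf S}$, while every other $\xi_{\mathbf S'}$ restricts to zero.

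It follows that every nontrivial linear combination of the $\xi_{\mathbf S}$ is detected by a necklace. In particular these classes are linearly independent, and their span has character $h_\nu$. It contains $V_\mu$ by Young's rule.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:positive}
Let $g\geq1$, let $\lambda$ be a partition of $n\geq1$, and let $0\leq i\leq3g-3+n$. The following are equivalent.
\begin{itemize}
\item[(i)] $V_\lambda$ occurs in $RH^{2i}(\Mmb_{g,n})$.
\item[(ii)] $V_\lambda$ occurs in $R^i(\Mmb_{g,n})$.
\item[(iii)] The inequality \eqref{eq:FP} holds, and $(g,\lambda,i)$ is neither $(2,(1^3),2)$ nor $(2,(1^3),4)$.
\end{itemize}
\end{theorem}
\begin{proof}
For $(g,\lambda)=(2,(1^3))$, the inequality \eqref{eq:FP} means $2\leq i\leq4$, and this case is Lemma~\ref{lem:M23} below. We exclude it from now on. By Theorem~\ref{thm:FP} it remains to show that (iii) implies (i).

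Put $m:=l(\lambda)$ and $N:=n-m$, and write $\lambda=\mu+(1^m)$. By Lemma~\ref{lem:lefschetz} it is enough to treat $i=m-1$. The case $m=1$ is clear, so let $m\geq2$. The third bound in \eqref{eq:FP} then says that
\begin{equation}\label{eq:third}
1\leq m-1\leq2g-2+N.
\end{equation}
By Theorem~\ref{thm:FP} and Lemma~\ref{lem:pieri}, we need to find $V_\mu$ in $\Alt_mRH^{2m-2}(\Mmb_{g,N+m})$.

Assume first that $N\geq1$. We write $m-1=k+2r$ as follows. If $m-1\leq N$, take $r=0$. Otherwise take $k\in\{N-1,N\}$ of the same parity as $m-1$. Then $2r\leq2g-1$ by \eqref{eq:third}. In both cases
\[
0\leq k\leq N,\qquad 0\leq r\leq g-1,\qquad l(\mu)\leq k+1.
\]
Let $W\cong V_\mu$ be given by Lemma~\ref{lem:detect}, and consider the $\Sg_N$-equivariant map
\[
W\longrightarrow\Alt_mRH^{2m-2}(\Mmb_{g,N+m}),\qquad \xi\longmapsto\one\wedge\xi\wedge\theta^{\wedge r},
\]
where the last factor is omitted if $r=0$. Let $\xi\neq0$ and let $C$ be a necklace which detects it. The component of $r_C(\one\wedge\xi\wedge\theta^{\wedge r})$ in $H^0(C)\otimes\Lambda^kH'\otimes\Lambda^{2r}H''$ is nonzero by Lemma~\ref{lem:theta}. Hence the map is injective.

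Assume now that $N=0$. Then $g\geq2$ and any nonzero class will do. If $m=2$, then $\one\wedge\psi$ has nonzero restriction to any curve. If $m\geq3$, then $g\geq3$ by \eqref{eq:third} and our exclusion, and we use a necklace $C$ with $t=0$. If $m-1=2r$, then $r\leq g-1$ and $r_C(\one\wedge\theta^{\wedge r})\neq0$. If $m-1=2r+1$, then $r\leq g-2$. By Lemma~\ref{lem:theta} and (D1), the coefficient of
\[
1\wedge[E_{r+1}]\wedge[X_1]\wedge[E_1]\wedge\dots\wedge[X_r]\wedge[E_r]
\]
in $r_C(\one\wedge\psi\wedge\theta^{\wedge r})$ is $2^rr!\neq0$.
\end{proof}

\begin{lemma}\label{lem:M23}
The sign representation of $\Sg_3$ occurs in $RH^6(\Mmb_{2,3})$, but not in $R^2(\Mmb_{2,3})$ or $R^4(\Mmb_{2,3})$.
\end{lemma}
\begin{proof}
Put $\Delta_a:=\delta_{1,\{a\}}$. The class $(\Delta_1-\Delta_2)(\Delta_1-\Delta_3)(\Delta_2-\Delta_3)$ is alternating. Consider the map $\Mmb_{1,2}\times\Mmb_{1,2}\to\Mmb_{2,3}$ which joins curves carrying the markings $1$ and $2$ by a rational component carrying the marking $3$. The classes $\Delta_1,\Delta_2,\Delta_3$ pull back to $-\psi',-\psi'',0$, where $\psi'$ and $\psi''$ are the cotangent classes at the attaching points. So our class pulls back to $(\psi''-\psi')\psi'\psi''$. This is nonzero because $\int_{\Mmb_{1,2}}(\psi')^2=1/24$.

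We next show that $R^2(\Mmb_{2,3})$ is spanned by classes each of which is fixed by a transposition. We go through the decorated stable graphs of degree two.

If there is no edge, two of $\psi_1,\psi_2,\psi_3$ have the same exponent. If there are two edges, there is no decoration. Then either two markings lie on one vertex, or the graph is a chain of three vertices of genera $1,0,1$ with one marking each. In both cases the class is fixed by a transposition. If there is one edge, then two markings without $\psi$ classes lie on one vertex, unless the markings are distributed as $\{a,b\}$, $\{c\}$ on two vertices and the decoration is $\psi_a$. In that case the vertex of $c$ has positive genus, so $\psi_a$ lives on $\Mmb_{0,3}$ or $\Mmb_{1,3}$. There it is zero or a combination of boundary divisors, which brings us back to graphs with two edges.

Hence the sign does not occur in $R^2(\Mmb_{2,3})$. Canning and Larson~\cite{CL} proved that $R^*(\Mmb_{2,n})\to H^*(\Mmb_{2,n})$ is an isomorphism for $n\leq9$. The statement for $R^4$ now follows by Poincar\'e duality.
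\end{proof}

\begin{corollary}
Let $n\geq1$, $2g-2+n>0$ and $0\leq i\leq3g-3+n$. In every genus $g\geq0$ we have
\[
l\bigl(R^i(\Mmb_{g,n})\bigr)=l\bigl(RH^{2i}(\Mmb_{g,n})\bigr)=\min\Bigl(n,\;i+1,\;3g-2+n-i,\;\Bigl\lfloor\frac{2g-1+n}{2}\Bigr\rfloor\Bigr),
\]
except for $(g,n,i)=(2,3,2)$ and $(2,3,4)$, where both lengths equal $2$.
\end{corollary}
\begin{proof}
For $g\geq1$ this follows from Theorem~\ref{thm:positive}. The case $g=0$ is due to Bergstr\"om and Minabe~\cite{BM}, and also follows from Theorem~\ref{thm:zero}.
\end{proof}

\begin{remark}
Petersen~\cite{Petersen} proved that the even cohomology of $\Mmb_{1,n}$ is tautological. Theorem~\ref{thm:positive} therefore lists the constituents of the full group $H^{2i}(\Mmb_{1,n})$.
\end{remark}

\appendix
%%%%%%%%%%%%%%%%%%%%%%
\section{Representations of symmetric groups}\label{sec:sym}
We follow \cite[Chapter I]{Mac}. The Frobenius characteristic is denoted by $\ch$ and plethysm by $\circ$. We put $s_\lambda:=\ch V_\lambda$, $h_k:=s_{(k)}$, $e_k:=s_{(1^k)}$ and $h_\nu:=\prod_ph_{\nu_p}$. Young's rule says that $s_\mu$ occurs in $h_\nu$ if and only if $\mu$ dominates $\nu$, written $\mu\trianglerighteq\nu$, and that $s_\nu$ occurs once.

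For $m\leq N$, the \emph{balanced} partition $\beta(N,m)$ is the partition of $N$ into $m$ parts which differ by at most one. Every partition $\mu$ of $N$ with $l(\mu)\leq m$ dominates it. If moreover $N=cm$ and $\mu\neq(c^m)$, then $\mu_1+\dots+\mu_p>cp$ for $0<p<m$, so that $\mu\trianglerighteq(c+1,c^{m-2},c-1)$.

\begin{lemma}\label{lem:pieri}
Let $\lambda$ be a partition of $N+m$. If $l(\lambda)<m$, then $\Alt_mV_\lambda=0$. If $l(\lambda)=m$ and $\lambda=\mu+(1^m)$, then $\Alt_mV_\lambda\cong V_\mu$.
\end{lemma}
\begin{proof}
By Pieri's rule, $\Alt_mV_\lambda$ is the sum of the $V_\mu$ for which $\lambda/\mu$ consists of $m$ boxes in distinct rows.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $\Sg_\nu$ be the Young subgroup of a division into blocks of sizes $\nu_1,\nu_2,\dots$. A permutation which exchanges two blocks of size $c$ and preserves the others acts on the line $V_\nu^{\Sg_\nu}$ by $(-1)^c$. In particular, $s_{(k^m)}$ occurs in $e_m\circ h_k$ when $k$ is odd.
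\end{lemma}
\begin{proof}
Take a tableau whose rows are the blocks. The line is spanned by the $\Sg_\nu$-average of its polytabloid. Exchanging two rows of length $c$ column by column gives an element of the column group which has sign $(-1)^c$ and normalizes $\Sg_\nu$. The last statement follows by Frobenius reciprocity.
\end{proof}

\begin{lemma}\label{lem:skew}
Let $\mu/\alpha$ be a skew diagram with $j\geq3$ boxes which is not a row, a column or a $2\times2$ square. Then $s_\mu$ occurs in $s_\alpha s_\nu$ for some $\nu$ such that every element of order two in $\Sg_j$ has both eigenvalues $\pm1$ on $V_\nu$.
\end{lemma}
\begin{proof}
The group $\Sg_j$ has trivial center, and $V_\nu$ is faithful unless $\nu$ is $(j)$, $(1^j)$ or $(2,2)$. So it suffices to find a constituent of $s_{\mu/\alpha}$ other than these three. If $\mu/\alpha$ is a horizontal strip, then $s_{\mu/\alpha}$ is a product of at least two factors $h_a$ with $a>0$, and contains $s_{(j-1,1)}$. Dually, a vertical strip gives $s_{(2,1^{j-2})}$.

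Otherwise neither $s_{(j)}$ nor $s_{(1^j)}$ occurs, by Pieri's rule. Filling each column of $\mu/\alpha$ with $1,2,\dots$ gives a Littlewood--Richardson tableau, so some constituent has as many columns as $\mu/\alpha$ has non-empty ones. Dually, the same holds for rows. If $(2,2)$ were the only constituent, then $\mu/\alpha$ would be a $2\times2$ square.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Representations spanned by trees}\label{sec:shapes}
An $\Sg_N$-orbit of stable trees is described by its \emph{shape} $\tau$. This is a tree together with a number of legs $a_u\geq0$ at each vertex $u$, such that $a_u+\deg u\geq3$ and $\sum a_u=N$. The automorphisms of $\tau$ are required to preserve the numbers $a_u$. We call an automorphism even or odd according to its action on the vertices. A \emph{chain} $(a_1,\dots,a_v)$ is a shape whose tree is a path.

We have $U_{N,v}=\bigoplus_\tau U(\tau)$, where $U(\tau)$ is the sum of the lines $\det T$ over the trees of shape $\tau$.

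\begin{lemma}\label{lem:shape}
Let $\nu$ be the partition formed by the nonzero numbers $a_u$.
\begin{itemize}
\item[(i)] If $V_\mu$ occurs in $U(\tau)$, then $\mu\trianglerighteq\nu$. The converse holds if $\Aut\tau$ is trivial.
\item[(ii)] $V_{(N)}$ occurs in $U(\tau)$ if and only if every automorphism of $\tau$ is even.
\item[(iii)] $V_\nu$ occurs in $U(\tau)$ if and only if every automorphism of $\tau$ induces an even permutation of the vertices with $a_u$ even.
\end{itemize}
\end{lemma}
\begin{proof}
The stabilizer of a tree of shape $\tau$ is an extension of $\Aut\tau$ by the Young subgroup $\Sg_\nu$. By Frobenius reciprocity, $V_\mu$ occurs in $U(\tau)$ if and only if the character of $\Aut\tau$ given by the sign on the vertices occurs in $V_\mu^{\Sg_\nu}$. This gives (ii), and with Young's rule it gives (i). By Lemma~\ref{lem:exchange}, an automorphism acts on $V_\nu^{\Sg_\nu}$ by the sign of its action on the vertices with $a_u$ odd. This gives (iii).
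\end{proof}

For $v\geq4$ we fix a tree $\Gamma_v$ with $v$ vertices, all of degree at most three, which has only even automorphisms. For $v=4,5$ we take the path. For $v\geq6$ we take three paths with $1$, $2$ and $v-4$ edges issuing from a common vertex.

\begin{lemma}\label{lem:trivalent}
We have $\ch U_{4,2}=s_{(3,1)}$ and $\ch U_{5,3}=s_{(4,1)}+s_{(3,2)}+s_{(3,1,1)}$. For $N\geq6$, the representation $U_{N,N-2}$ contains every $V_\mu$ with $\mu_1\geq3$ or $\mu_3\geq2$.
\end{lemma}
\begin{proof}
The shapes with $N-2$ vertices are the trees with all degrees at most three, with $a_u=3-\deg u$. Put $j:=N-4$ and let $\tau$ be the chain $(2,1^j,2)$. Recall that $e_2\circ h_2=s_{(3,1)}$ and $h_2\circ h_2=s_{(4)}+s_{(2,2)}$. For $N=4,5$ the only shape is $\tau$, and $\ch U(\tau)=s_{(3,1)}h_j$. This gives the first statement.

Let $N\geq6$. The reflection of $\tau$ exchanges the two ends and reverses the order of the $j$ inner vertices. Let $w\in\Sg_j$ be this reversal, so that the reflection has sign $-\sgn(w)$. Inducing through $\Sg_4\times\Sg_j$, we get
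\begin{equation}\label{eq:chain}
\ch U(\tau)=s_{(3,1)}\,A^++(s_{(4)}+s_{(2,2)})\,A^-,
\end{equation}
where $A^\pm$ is the characteristic of the representation of $\Sg_j$ induced from the character $w\mapsto\pm\sgn(w)$ of $\langle w\rangle$.

For $N=6$ we have $A^+=e_2$ and $A^-=h_2$. By Pieri's rule, \eqref{eq:chain} contains the partitions $(6)$, $(5,1)$, $(4,2)$, $(4,1,1)$, $(3,2,1)$, $(3,1^3)$ and $(2^3)$. The remaining partition $(3,3)$ comes from the star with three ends, which contributes $e_3\circ h_2=s_{(4,1,1)}+s_{(3,3)}$.

Let $N\geq7$. By Lemma~\ref{lem:skew} and \eqref{eq:chain}, $V_\mu$ occurs in $U(\tau)$ if $\mu$ contains one of $\alpha=(4),(3,1),(2,2)$ and $\mu/\alpha$ is not a row, a column or a $2\times2$ square. There are three cases.

If $\mu=(N)$, we use the tree $\Gamma_{N-2}$ and Lemma~\ref{lem:shape}(ii).

If $\mu_1\geq3$ and $\mu_2\geq1$, we take $\alpha=(3,1)$. Then $\mu/\alpha$ is never a $2\times2$ square. It is a row only for $\mu=(N-1,1)$, where $\alpha=(4)$ works instead. It is a column only for $\mu=(3,1^{N-3})$, which occurs in \eqref{eq:chain} because $A^+$ contains $e_j$.

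If $\mu_1=\mu_3=2$, we take $\alpha=(2,2)$, which works unless $\mu=(2^4)$. In that case the tree $\Gamma_6$ contributes $h_2\cdot\bigl(h_2\circ(h_2h_1)\bigr)$. The second factor is the contribution of the chain $(2,1,1,2)$, so it contains $s_{(2^3)}$. Hence the product contains $s_{(2^4)}$.
\end{proof}

\begin{proposition}\label{prop:trees}
Let $m\geq2$ and $N\geq m+1$, and let $\mu$ be a partition of $N$ with $l(\mu)\leq m$. Then $V_\mu$ is missing from $U_{N,m-1}\oplus U_{N,m}$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] $\mu_1\leq2$ and $\mu_3\leq1$.
\item[(b)] $(m,\mu)$ is $(3,(4))$ or $(4,(5))$.
\item[(c)] $m\in\{2,3\}$ and $\mu=(c^m)$ with $c$ even.
\end{itemize}
\end{proposition}
\begin{proof}
We first show that $V_\mu$ is missing in these cases. Suppose that it occurs in $U(\tau)$, where $\tau$ has $m-1$ or $m$ vertices, and let $\nu$ be as in Lemma~\ref{lem:shape}, so that $\mu\trianglerighteq\nu$.

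In case (a), $\tau$ has more than one vertex because $N\geq3$. It then has at least two ends, each with at least two legs. This forces $\nu=\mu=(2,2,1^{N-4})$, and $\tau$ is the chain $(2,1^{N-4},2)$. Its reflection contradicts Lemma~\ref{lem:shape}(iii). In case (b) we have $U_{N,m}=0$, and Lemma~\ref{lem:trivalent} gives a contradiction. In case (c), $\nu$ has at most $m$ parts, so $\nu=(c^m)$ and $\tau$ is the chain $(c^m)$. Its reflection again contradicts Lemma~\ref{lem:shape}(iii).

Assume now that none of (a), (b), (c) holds.

Suppose that $N\leq m+2$. Then $U_{N,N-2}$ is one of the two summands. Lemma~\ref{lem:trivalent} leaves only $\mu=(N)$ with $(N,m)$ equal to $(3,2)$, $(4,2)$ or $(5,3)$. We use the shape with one vertex in the first two cases and the chain $(3,2)$ in the third.

Suppose that $N\geq m+3$. Call a partition $\nu$ of $N$ into $m$ parts \emph{good} if it has two different parts greater than one, or if $\nu=(2^a,1^b)$ with $a\geq3$ and $b\geq1$. Its parts can then be arranged in a chain without nontrivial automorphisms. In the first case we put the two different parts at the ends, and in the second we take $(2^{a-1},1^b,2)$. By Lemma~\ref{lem:shape}(i), $V_\mu$ occurs in $U_{N,m}$ whenever $\mu$ dominates a good partition.

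If $m$ does not divide $N$, then $\beta(N,m)$ is good. Indeed, it has two different parts greater than one if $N>2m$, and it equals $(2^{N-m},1^{2m-N})$ if $N<2m$. If $N=cm$, then $c\geq2$, and $c\geq3$ when $m=2$. Hence $(c+1,c^{m-2},c-1)$ is good, and only $\mu=(c^m)$ remains. For this partition we put $c$ legs on each vertex of a tree with $m$ vertices and apply Lemma~\ref{lem:shape}(iii). If $c$ is odd, any tree will do. If $c$ is even, then $m\geq4$ and we take $\Gamma_m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\end{document}
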